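\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ra}{\triangleleft}

\begin{document}

\title{Antipodes for Ehresmann-Schauenburg Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

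\begin{abstract}
We determine all antipodes on the Ehresmann-Schauenburg Hopf algebroid $\CL(P,H)$ of a faithfully flat Hopf-Galois extension $B\subseteq P$. A left antipode in the sense of Han and Majid can exist only if the antipode $S$ of $H$ is bijective. Left antipodes then correspond to linear bijections of $P$ that twist the coaction by $S^2$, and full antipodes in the sense of B\"ohm and Szlach\'anyi to the algebra automorphisms among these. We deduce that bijectivity of $S$ already guarantees a left antipode if $B$ is infinite-dimensional or commutative, or if the extension is cleft. It guarantees a full antipode if $B$ is Frobenius or twisted Calabi-Yau. We show that all $H$-Galois extensions have full antipodes if and only if $H$ is cosovereign, and that all cleft ones do if and only if $H$ has a pair in involution. Finally, we give an extension with $\dim H=32$ and $P=M_{38}(\mathbb C)$ that has no antipode of either kind, confirming a conjecture of Chemla and Kowalzig.
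\end{abstract}

\maketitle

\section{Introduction}

A quantum principal bundle is described algebraically by a Hopf-Galois extension $B\subseteq P$, in which a Hopf algebra $H$ coacts on the algebra $P$ of the total space and the coinvariants $B$ form the algebra of the base. The part of the gauge groupoid is played by the Ehresmann-Schauenburg bialgebroid $\CL(P,H)=(P\ot P)^{coH}$ of \cite{Sch98,BW}. Han and Majid \cite[Thm.~4.4]{HM} proved that it is always a left Hopf algebroid, meaning that a certain Galois map is bijective. A classical gauge groupoid also has an inversion map $[x,y]\mapsto[y,x]$, and our subject is the question of when this survives as an antipode on $\CL(P,H)$.

Two notions of antipode are relevant. The \emph{full} antipodes of B\"ohm and Szlach\'anyi \cite{BS} are antimultiplicative, while the \emph{left} antipodes of \cite{HM} need not be. Left antipodes were constructed in \cite{HM} for coquasitriangular $H$ and for cleft extensions of associative type. The flip is a full antipode if $H$ is commutative \cite{DLZ}, and other special cases are studied in \cite{HLL,CK}. Building on \cite{Bo}, it is also shown in \cite{DLZ} that once one full antipode exists, the others are parametrised by comodule algebra automorphisms of $P$. In the negative direction, Kr\"ahmer and Rovi \cite{KR} obtained a left Hopf algebroid with no full antipode from a Lie-Rinehart algebra. Han and Majid expected that even a left antipode is more than a left Hopf structure, and Chemla and Kowalzig \cite[Sec.~3]{CK} conjectured that an Ehresmann-Schauenburg bialgebroid can fail to have an antipode.

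Our starting point is Theorem~\ref{thm:class}, which classifies antipodes for an arbitrary extension. There are none unless the antipode $S$ of $H$ is bijective, and then the left antipodes are exactly the maps
\[ p\ot q\mapsto q\ot\theta(p),\]
where $\theta$ is a linear bijection of $P$ with $\Delta_R\theta=(\theta\ot S^2)\Delta_R$. The antipode is full exactly when $\theta$ is multiplicative. For $B=k$, an algebra map of this kind is familiar as the Grunspan map of a quantum torsor \cite{Gr,Sch02}.

Section~\ref{sec3} turns this into a numerical criterion and removes the coquasitriangularity assumption of \cite{HM}. By Theorem~\ref{thm:exist}, over \emph{any} infinite-dimensional base a left antipode exists if and only if $S$ is bijective. The same holds over a finite-dimensional base with $\dim eB=\dim Be$ for all idempotents $e$. The antipode found in this way depends on choices, but for cleft extensions there is an explicit one, with no condition on the cocycle.

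Section~\ref{sec4} concerns full antipodes. Theorem~\ref{thm:CY} constructs one over every Frobenius or twisted Calabi-Yau base when $S$ is bijective. Theorem~\ref{thm:univ} identifies exactly the Hopf algebras for which all extensions, or all cleft extensions, have one. The paper ends in Section~\ref{sec5} by showing that the restriction on $B$ in Theorem~\ref{thm:exist} cannot be dropped: there is a finite-dimensional $\CL(P,H)$ for which both Galois maps are bijective and no left antipode exists.

\section{Antipodes on the Ehresmann-Schauenburg Hopf algebroid}\label{sec2}

After fixing notation and recalling the facts that we use, we classify the antipodes on $\CL(P,H)$. The ground field is $k$, algebras are unital and nonzero, and comodules are right comodules. We use Sweedler notation and suppress sums in tensors. The antipode $S$ of $H$ is not assumed bijective unless we say so.

\subsection{Preliminaries on bialgebroids and antipodes}

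Let $\CL$ be a left $B$-bialgebroid with source $s$ and target $t$, in the conventions of \cite[Sec.~3.1]{HM}. Its coproduct takes values in $\CL\ot_B\CL$, where $t(b)X\ot_BY=X\ot_Bs(b)Y$. Write $\ot_t$ for the tensor product with $Xt(b)\ot_tY=X\ot_tt(b)Y$, and define $\ot_s$ in the same way. One calls $\CL$ a \emph{left}, respectively \emph{anti-left}, \emph{Hopf algebroid} if
\[ \lambda(X\ot_tY)=X_{(1)}\ot_BX_{(2)}Y,\quad\text{respectively}\quad \mu(X\ot_sY)=X_{(1)}Y\ot_BX_{(2)},\]
is bijective.

\begin{defi}\cite[Lem.~3.3]{HM}
A \emph{left antipode} is a linear bijection $\CS:\CL\to\CL$ such that, for all $X\in\CL$ and $b\in B$,
\begin{itemize}
\item[(A1)] $\CS(t(b)X)=\CS(X)s(b)$ and $\CS^{-1}(s(b)X)=\CS^{-1}(X)t(b)$,
\item[(A2)] $\CS^{-1}(X_{(2)})_{(1)}\ot_B\CS^{-1}(X_{(2)})_{(2)}X_{(1)}=\CS^{-1}(X)\ot_B1$,
\item[(A3)] $\CS(X_{(1)})_{(1)}X_{(2)}\ot_B\CS(X_{(1)})_{(2)}=1\ot_B\CS(X)$.
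\end{itemize}
It is a \emph{full antipode} if it is also antimultiplicative.
\end{defi}

Full antipodes are the antipodes of \cite[Def.~4.1]{BS}. A left antipode makes $\lambda$ bijective \cite[Lem.~3.3]{HM}, and it does the same for $\mu$. Indeed,
\begin{equation}\label{muinv}
Y\ot_BX\mapsto \CS\big(\CS^{-1}(X)_{(1)}\big)\ot_s\CS^{-1}(X)_{(2)}Y
\end{equation}
is well defined by (A1), is a left inverse of $\mu$ by (A2), and is a right inverse by (A3).

\subsection{Preliminaries on Hopf-Galois extensions}

Let $P$ be an $H$-comodule algebra with coaction $\Delta_R$ and let $B=P^{coH}$. As in \cite{HM}, we call $P$ a \emph{Hopf-Galois extension} if it is faithfully flat as a left $B$-module and
\[\can:P\ot_BP\to P\ot H,\qquad p\ot_Bq\mapsto pq_{(0)}\ot q_{(1)},\]
is bijective. We use the following known results.
\begin{itemize}
\item[(G1)] For a Hopf-Galois extension, $N\mapsto N^{coH}$ is an equivalence from the category $\CM^H_P$ of relative Hopf modules to right $B$-modules, with inverse $-\ot_BP$ \cite[Thm.~3.7]{Schn}.
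\item[(G2)] If $S$ is bijective, a comodule algebra is a Hopf-Galois extension if and only if $\can$ is surjective and $P$ is an injective comodule. It is then also faithfully flat as a right $B$-module \cite[Thm.~I]{Schn}. Injectivity of $P$ is equivalent to the existence of a unital comodule map $H\to P$ \cite{Doi}.
\end{itemize}
The translation map $h^{\langle1\rangle}\ot_Bh^{\langle2\rangle}=\can^{-1}(1\ot h)$ obeys $h^{\langle1\rangle}h^{\langle2\rangle}=\eps(h)1$ and
\begin{equation}\label{transl}
\begin{aligned}
h^{\langle1\rangle}{}_{(0)}\ot_Bh^{\langle2\rangle}\ot h^{\langle1\rangle}{}_{(1)}&=h_{(2)}{}^{\langle1\rangle}\ot_Bh_{(2)}{}^{\langle2\rangle}\ot S(h_{(1)}),\\
h^{\langle1\rangle}\ot_Bh^{\langle2\rangle}{}_{(0)}\ot h^{\langle2\rangle}{}_{(1)}&=h_{(1)}{}^{\langle1\rangle}\ot_Bh_{(1)}{}^{\langle2\rangle}\ot h_{(2)},
\end{aligned}
\end{equation}
see \cite[34.4]{BW}. The bialgebroid $\CL=\CL(P,H)=(P\ot P)^{coH}$ has $s(b)=b\ot1$, $t(b)=1\ot b$, counit $p\ot q\mapsto pq$, and
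\[ (p\ot q)(r\ot u)=pr\ot uq,\qquad \Delta(p\ot q)=(p_{(0)}\ot p_{(1)}{}^{\langle1\rangle})\ot_B(p_{(1)}{}^{\langle2\rangle}\ot q).\]

For comodules $V,W$ we have
\begin{equation}\label{inv}
v\ot w\in(V\ot W)^{coH}\iff v\ot w_{(0)}\ot w_{(1)}=v_{(0)}\ot w\ot S(v_{(1)}),
\end{equation}
as one sees by applying the bijection $v\ot w\ot h\mapsto v_{(0)}\ot w\ot S(v_{(1)})h$ to the coinvariance equation. Put
\[F(V)=(V\ot P)^{coH}.\]
This is a $B$-bimodule through the factor $P$, and $F(P)=\CL$. By (G1), the map
\[\kappa_V:F(V)\ot_BP\to V\ot P,\qquad (v\ot q)\ot_Br\mapsto v\ot qr,\]
is bijective.

\begin{lem}\label{lem:F} Let $P$ be a Hopf-Galois extension.
\begin{itemize}
\item[(1)] $F$ is exact and preserves direct sums, and a comodule map $f$ is bijective if and only if $F(f)$ is. A linear map $f$ on $V$ with $(f\ot\id)F(V)=0$ is zero.
\item[(2)] The map $F(V)\ot_BF(W)\to F(W\ot V)$, $(v\ot q)\ot_B(w\ot r)\mapsto w\ot v\ot qr$, is bijective.
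\item[(3)] The map $\iota:\CL\ot_B\CL\to F(P\ot P)$, $(p\ot q)\ot_B(r\ot u)\mapsto p\ot qr\ot u$, is bijective. For $X=p\ot q$ and $Y=r\ot u$ in $\CL$ we have $\iota\Delta(X)=p\ot1\ot q$ and
\begin{equation}\label{iota}
\iota(X_{(1)}\ot_BX_{(2)}Y)=p\ot r\ot uq,\qquad \iota(X_{(1)}Y\ot_BX_{(2)})=pr\ot u\ot q.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Part (1) follows from the bijectivity of $\kappa_V$ and faithful flatness. The maps in (2) and (3) are right $B$-linear and take coinvariant values, so we may test bijectivity after applying $-\ot_BP$. The first then becomes $\id\ot_B\kappa_W$ followed by $\id_W\ot\kappa_V$, up to the order of the factors. The second becomes $\id\ot_B\kappa_P$ followed by $\kappa_P\ot\id$.

If $\Delta(X)=(a\ot a')\ot_B(c\ot c')$, then $a\ot a'c\ot c'=p\ot1\ot q$ because $h^{\langle1\rangle}h^{\langle2\rangle}=\eps(h)1$. The left hand sides in \eqref{iota} are $a\ot a'cr\ot uc'$ and $ar\ot ua'c\ot c'$, which gives the formulae.
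\end{proof}

By \eqref{iota}, $\iota\lambda$ is the bijection in (2) for $V=W=P$, with its arguments exchanged. This recovers \cite[Thm.~4.4]{HM}.

\subsection{Classification of antipodes}

The `if' part of the next statement is known, see for example \cite[Thm.~3.16]{Han}. We need the converse.

\begin{prop}\label{prop:mu}
$\CL(P,H)$ is an anti-left Hopf algebroid if and only if $S$ is bijective.
\end{prop}

\begin{proof}
For a left $B$-module $N$, let $H$ coact on the first factor of $P\ot_BN$. The natural map $\CL\ot_sN\to F(P\ot_BN)$, $(p\ot q)\ot n\mapsto(p\ot_Bn)\ot q$, is bijective, since both sides are right exact in $N$, preserve direct sums and agree for $N=B$. Taking $N=\CL$ and using \eqref{iota}, we identify $\iota\mu$ with $F(m)$, where
\[m:P\ot_B\CL\to P\ot P,\qquad p\ot_B(r\ot u)\mapsto pr\ot u.\]
Thus $\mu$ is bijective if and only if $m$ is, and hence if and only if $m\ot_BP$ is. Use $\kappa_P$ and $\can$ to identify the domain of $m\ot_BP$ with $P\ot H\ot P$ and its codomain with $P\ot P\ot H$. The element $p\ot_B(r\ot u)\ot_Bv$ and its image become
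\[pr_{(0)}\ot r_{(1)}\ot uv\qquad\text{and}\qquad pr\ot uv_{(0)}\ot v_{(1)}.\]
As $r\ot u$ is coinvariant, $m\ot_BP$ is therefore $\id\ot\psi$, where
\[\psi:H\ot P\to P\ot H,\qquad h\ot v\mapsto v_{(0)}\ot hv_{(1)}.\]
If $S$ is bijective, $\psi$ has inverse $v\ot h\mapsto hS^{-1}(v_{(1)})\ot v_{(0)}$. Conversely, suppose that $\psi$ is bijective. Applying $P\ot_B-$ and then $\can$, we find that $g\ot h\mapsto g_{(1)}\ot hg_{(2)}$ is bijective on $H\ot H$. This says that the bialgebra $H^{op}$ has an antipode, which is then inverse to $S$.
\end{proof}

\begin{defi}
A linear map $\theta:P\to P$ is \emph{$S^2$-colinear} if $\Delta_R\theta(p)=\theta(p_{(0)})\ot S^2(p_{(1)})$ for all $p\in P$. For $p\ot q\in\CL$ we write $\CS_\theta(p\ot q)=q\ot\theta(p)$.
\end{defi}

\begin{lem}\label{lem:half}
The assignment $\theta\mapsto\CS_\theta$ is a bijection from the $S^2$-colinear maps to the linear maps $\CL\to\CL$ that obey {\rm(A3)} and the first equation of {\rm(A1)}. Moreover, $\CS_\theta$ is antimultiplicative if and only if $\theta$ is multiplicative.
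\end{lem}

\begin{proof}
For any linear $\theta$, the map $\CS_\theta:\CL\to P\ot P$ determines $\theta$ by Lemma~\ref{lem:F}(1). By \eqref{inv}, $\CS_\theta(p\ot q)$ lies in $\CL$ if and only if $q\ot\Delta_R\theta(p)$ equals
\[q_{(0)}\ot\theta(p)\ot S(q_{(1)})=q\ot\theta(p_{(0)})\ot S^2(p_{(1)}),\]
where the equality uses \eqref{inv} for $p\ot q$. By Lemma~\ref{lem:F}(1) again, $\CS_\theta(\CL)\subseteq\CL$ if and only if $\theta$ is $S^2$-colinear.

Now let $\CS:\CL\to\CL$ be linear with $\CS(t(b)X)=\CS(X)s(b)$. Then $X\ot_Br\mapsto\CS(X)(r\ot1)$ is a well defined map $\CL\ot_BP\to P\ot P^{op}$. Compose it with $\kappa_P^{-1}$ to get $\Phi:P\ot P\to P\ot P$, and write $\Phi(p\ot1)=p'\ot p''$. For $Z,Y\in\CL$ with $\CS(Z)=a\ot c$ and $Y=r\ot u$, we have
\[\iota\big(\CS(Z)_{(1)}Y\ot_B\CS(Z)_{(2)}\big)=ar\ot u\ot c,\qquad (\Phi\ot\id)\iota(Z\ot_BY)=ar\ot c\ot u.\]
Take $Z\ot_BY=\Delta(p\ot q)$, whose image under $\iota$ is $p\ot1\ot q$. We see that (A3) is equivalent to
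\begin{equation}\label{A3new}
p'\ot q\ot p''=1\ot\CS(p\ot q)\qquad\text{for all }p\ot q\in\CL.
\end{equation}
If this holds, choose a functional $f$ on $P$ with $f(1)=1$ and apply it to the first factor. This gives $\CS=\CS_\theta$ with $\theta(p)=f(p')p''$. Conversely, if $\theta$ is $S^2$-colinear, then $\CS_\theta$ obeys the first equation of (A1) and has $p'\ot p''=1\ot\theta(p)$, so \eqref{A3new} holds.

Finally, for $X=p\ot q$ and $Y=r\ot u$,
\[\CS_\theta(XY)-\CS_\theta(Y)\CS_\theta(X)=uq\ot\big(\theta(pr)-\theta(p)\theta(r)\big).\]
The elements $p\ot r\ot uq$ span $F(P\ot P)$ by Lemma~\ref{lem:F}(2), so the last claim follows from Lemma~\ref{lem:F}(1).
\end{proof}

\begin{thm}\label{thm:class}
Let $B\subseteq P$ be a Hopf-Galois extension. If $S$ is not bijective, then $\CL(P,H)$ has no left antipode. If $S$ is bijective, then $\theta\mapsto\CS_\theta$ gives bijections
\begin{align*}
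\{S^2\text{-colinear linear bijections of }P\}&\longrightarrow\{\text{left antipodes of }\CL(P,H)\},\\
\{S^2\text{-colinear algebra automorphisms of }P\}&\longrightarrow\{\text{full antipodes of }\CL(P,H)\}.
\end{align*}
\end{thm}

\begin{proof}
The first assertion follows from \eqref{muinv} and Proposition~\ref{prop:mu}. Let $S$ be bijective and let $P'$ be $P$ with the coaction $(\id\ot S^{-2})\Delta_R$. An $S^2$-colinear $\theta$ is a comodule map $P\to P'$, and by \eqref{inv} the flip is a bijection $F(P')\to\CL$. Since $\CS_\theta$ is $F(\theta)$ followed by this flip, it is bijective if and only if $\theta$ is. In that case $\CS_\theta^{-1}(p\ot q)=\theta^{-1}(q)\ot p$, which obeys the second equation of (A1).

By Lemma~\ref{lem:half}, only (A2) remains to be checked. For $Y=r\ot u$ and $Z=a\ot c$ in $\CL$, equation \eqref{iota} gives
\[\iota\big(\CS_\theta^{-1}(Z)_{(1)}\ot_B\CS_\theta^{-1}(Z)_{(2)}Y\big)=\theta^{-1}(c)\ot r\ot ua.\]
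If $Y\ot_BZ=\Delta(p\ot q)$, then $r\ot ua\ot c=p\ot1\ot q$. The right hand side is then $\theta^{-1}(q)\ot p\ot1=\iota(\CS_\theta^{-1}(p\ot q)\ot_B1)$, as required.
\end{proof}

\section{Existence of left antipodes}\label{sec3}

Theorem~\ref{thm:class} asks for no compatibility of $\theta$ with the $B$-actions, so the existence of a left antipode depends only on the comodule $P$. Here we decide it by counting dimensions, understood as cardinals.

The dual of a finite-dimensional comodule $V$ has the coaction given by $\xi_{(0)}(v)\xi_{(1)}=\xi(v_{(0)})S(v_{(1)})$. Thus $V^{**}$ is $V$ with its coaction twisted by $S^2$, and \eqref{inv} gives
\begin{equation}\label{hom}
(V\ot W)^{coH}\cong\Hom^H(V^*,W)
\end{equation}
for every comodule $W$.

\begin{prop}\label{prop:count}
Let $S$ be bijective. Then $\CL(P,H)$ has a left antipode if and only if $\dim F(V)=\dim F(V^{**})$ for every simple comodule $V$.
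\end{prop}

\begin{proof}
Let $\tilde P$ be $P$ with the coaction $(\id\ot S^2)\Delta_R$. By Theorem~\ref{thm:class}, a left antipode exists if and only if $\tilde P\cong P$ as comodules. Both are injective, by (G2) and because twisting by $S^2$ is an autoequivalence. The socle of a comodule is essential, so an injective comodule is the injective hull of its socle. The multiplicity of a simple comodule $W$ in the socle of $M$ is the dimension of $\Hom^H(W,M)$ over the finite-dimensional division algebra $\End^H(W)$.

Hence $\tilde P\cong P$ if and only if $\dim\Hom^H(W,\tilde P)=\dim\Hom^H(W,P)$ for all simple $W$. Duality permutes the simple comodules, so we can write $W=V^{***}$. By \eqref{hom}, the two spaces are then $\Hom^H(V^*,P)\cong F(V)$ and $F(V^{**})$.
\end{proof}

\begin{thm}\label{thm:exist}
Let $B\subseteq P$ be a Hopf-Galois extension, and suppose that either
\begin{itemize}
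\item[(1)] $B$ is infinite-dimensional, or
\item[(2)] $B$ is finite-dimensional and $\dim eB=\dim Be$ for every idempotent $e\in B$.
\end{itemize}
Then $\CL(P,H)$ has a left antipode if and only if $S$ is bijective. In particular, this holds for every commutative $B$.
\end{thm}

\begin{proof}
Necessity is part of Theorem~\ref{thm:class}. Let $S$ be bijective and let $V\neq0$ be a finite-dimensional comodule. Since $F(V)\ot_BP\cong V\ot P$ is finitely generated over $P$, faithful flatness shows that $F(V)$ is a finitely generated right $B$-module. The same applies to $F(V^*)$.

(1) Finite generation gives $\dim F(V)\le\dim B$. By \eqref{hom}, the trivial comodule embeds in $V\ot V^*$. Hence, by Lemma~\ref{lem:F},
\[B=F(k)\hookrightarrow F(V\ot V^*)\cong F(V^*)\ot_BF(V).\]
If $F(V^*)$ has $n$ generators, the right hand side is a quotient of $F(V)^n$. So $\dim B\le n\dim F(V)$, and therefore $\dim F(V)=\dim B$. As this is independent of $V$, Proposition~\ref{prop:count} applies.

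(2) For $N\in\CM^H_P$, (G1) and \eqref{hom} give natural isomorphisms
\[\Hom_B(F(V^*),N^{coH})\cong\Hom^H_P(V^*\ot P,N)\cong\Hom^H(V^*,N)\cong(V\ot N)^{coH}.\]
The last expression is exact in $N$ by (G1), since $V\ot N\in\CM^H_P$. Thus $F(V^*)$ is projective, and so is a finite sum $\bigoplus_je_jB$ for some idempotents $e_j$. Taking $N=P$ gives $F(V)\cong\Hom_B(F(V^*),B)\cong\bigoplus_jBe_j$. Hence $\dim F(V)=\dim F(V^*)$. We use this twice and apply Proposition~\ref{prop:count}.
\end{proof}

In the following cases $\theta$ can be written down. The first removes the associative type hypothesis from the existence statement of \cite[Prop.~3.10]{HM}. The second includes all coquasitriangular $H$, by \cite[Prop.~2.2.4]{Ma}. As in \cite[Lem.~4.5]{HM}, we write $b\ot b'\#_\sigma h$ for the element $(b\#_\sigma h_{(1)})\ot(b'\#_\sigma S(h_{(2)}))$ of $\CL(B\#_\sigma H,H)$.

\begin{cor}\label{cor:cleft} Let $S$ be bijective.
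\begin{itemize}
\item[(1)] For every cleft extension $B\#_\sigma H$, a left antipode is given by
\[\CS(b\ot b'\#_\sigma h)=b'\ot b\#_\sigma S(h).\]
\item[(2)] Suppose that $f:H\to k$ is convolution-invertible and $f(h_{(1)})S^2(h_{(2)})=h_{(1)}f(h_{(2)})$ for all $h$. Then $p\ot q\mapsto q\ot p_{(0)}f(p_{(1)})$ is a left antipode for every Hopf-Galois extension.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:class} to $\theta(b\#_\sigma h)=b\#_\sigma S^2(h)$ and to $\theta(p)=p_{(0)}f(p_{(1)})$.
\end{proof}

\section{Existence of full antipodes}\label{sec4}

We now look for $S^2$-colinear algebra automorphisms. We give sufficient conditions on $H$ and on $B$, and then prove that the conditions on $H$ are the best possible.

\subsection{Pairs in involution}

A \emph{pair in involution} \cite{CM,Hal} consists of a grouplike $g\in H$ and a character $\chi$ of $H$ such that
\begin{equation}\label{pii}
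\chi(h_{(1)})S^2(h_{(2)})=gh_{(1)}g^{-1}\chi(h_{(2)})\qquad\text{for all }h\in H.
\end{equation}
This forces $S$ to be bijective. One calls $H$ \emph{cosovereign} \cite{Bi} if there is such a pair with $g=1$. For a unit $w\in P$ and a character $\chi$ of $H$, we have an algebra automorphism
\[\theta_{w,\chi}(p)=wp_{(0)}w^{-1}\chi(p_{(1)}).\]

\begin{lem}\label{lem:pair}
Let $P$ be a Hopf-Galois extension and let $w\in P$ be a unit with $\Delta_R(w)=w\ot g$. Then $g$ is grouplike, and $\theta_{w,\chi}$ is $S^2$-colinear if and only if $(g,\chi)$ is a pair in involution.
\end{lem}

\begin{proof}
The comodule axioms show that $g$ is grouplike. After cancelling $w$ and $w^{-1}$, the colinearity condition reads
\[p_{(0)}\ot gp_{(1)}g^{-1}\chi(p_{(2)})=p_{(0)}\ot\chi(p_{(1)})S^2(p_{(2)}).\]
Since $\can$ is surjective, this holds for all $p$ if and only if \eqref{pii} holds.
\end{proof}

\begin{exa}
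Coordinate algebras of compact quantum groups are cosovereign by means of the Woronowicz characters. So every bundle with such a structure quantum group has a full antipode $p\ot q\mapsto q\ot p_{(0)}\chi(p_{(1)})$.

Homogeneous bundles give another class. Suppose that the coaction of a Hopf-Galois extension is induced by a map $P\to H$ of Hopf algebras with bijective antipodes. Then $\theta=S_P^2$ is $S^2$-colinear, so $p\ot q\mapsto q\ot S_P^2(p)$ is a full antipode.
\end{exa}

\subsection{Frobenius and twisted Calabi-Yau bases}

Let $B^e=B\ot B^{op}$ and write $\HH^n(M)=\Ext^n_{B^e}(B,M)$ for a $B$-bimodule $M$. We compute $\HH^n(B\ot B)$ with the outer bimodule structure. The inner structure $b\cdot(x\ot y)\cdot b'=xb'\ot by$ then makes it a bimodule.

The next proof uses the action of $H$ on Hochschild cohomology due to \c Stefan \cite{St}. Hopf module structures on $\HH^n(P\ot P)$ have also been used by Zhu \cite{Zhu} to study the Calabi-Yau property of $P$.

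\begin{thm}\label{thm:CY}
Let $B\subseteq P$ be a Hopf-Galois extension with $S$ bijective. Suppose that $B$ has a resolution by finitely generated projective $B^e$-modules. Suppose also that for some $d$, the bimodule $\omega=\HH^d(B\ot B)$ has an element $e$ which is a basis of it both as a left and as a right module. Then $\CL(P,H)$ has a full antipode.
\end{thm}

The hypotheses on $B$ hold with $d=0$ for Frobenius algebras, and they hold by definition for twisted Calabi-Yau algebras of dimension $d$.

\begin{proof}
By (G2), $P$ is flat over $B$ on both sides. Hence injective $P$-bimodules are injective over $B^e$, and $\HH^\bullet$ is a universal $\delta$-functor on $P$-bimodules. The Miyashita-Ulbrich action $m\ra h=h^{\langle1\rangle}mh^{\langle2\rangle}$ on $\HH^0(M)$ therefore extends uniquely to a right $H$-action on this $\delta$-functor.

Give $M\ot H$ either of the two $P$-bimodule structures
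\[p(m\ot g)q=p_{(0)}mq\ot p_{(1)}g,\qquad p(m\ot g)q=pmq_{(0)}\ot gq_{(1)}.\]
The finiteness hypothesis gives $\HH^n(M\ot H)=\HH^n(M)\ot H$, and the respective actions are
\begin{equation}\label{acts}
(z\ot g)\ra h=z\ra h_{(2)}\ot S(h_{(1)})g,\qquad (z\ot g)\ra h=z\ra h_{(1)}\ot gh_{(2)}.
\end{equation}
In degree $0$ this is \eqref{transl}. It follows in all degrees because $\HH^\bullet(-)\ot H$ is again a universal $\delta$-functor.

Let $Z=\HH^d(P\ot P)$, formed with the outer structure. The inner structure makes $Z$ a $P$-bimodule, and these actions commute with $\ra$ by naturality. Finiteness and flatness give $Z\cong P\ot_B\omega\ot_BP$, and we write its elements as sums of terms $pwq$ with $w\in\omega$. The coactions on the first and second factors of $P\ot P$ are bimodule maps into $(P\ot P)\ot H$ for the first and second structures above. They induce coactions
\[\delta_1(pwq)=pwq_{(0)}\ot q_{(1)},\qquad\delta_2(pwq)=p_{(0)}wq\ot p_{(1)},\]
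which are $H$-linear for the respective actions \eqref{acts}. In other words, $(Z,\ra,\delta_2)$ is a Hopf module over $H$, and $(Z,\ra,(\id\ot S^{-1})\delta_1)$ is a Hopf module over $H^{cop}$. By flatness, their coinvariants are $\omega\ot_BP=eP$ and $P\ot_B\omega=Pe$ respectively.

By the fundamental theorem of Hopf modules, each space of coinvariants maps bijectively onto the $P$-bimodule $\bar Z=Z/(Z\ra\ker\eps)$. So $\bar e$ is a basis of $\bar Z$ over $P$ on both sides, and
\[p\bar e=\bar e\,\theta(p)\]
defines an algebra automorphism $\theta$ of $P$.

Finally, define $\gamma:Z\to\bar Z\ot H$ by $\gamma(pwq)=\overline{p_{(0)}wq_{(0)}}\ot S^2(p_{(1)})q_{(1)}$. By \eqref{acts},
\[\gamma\big((pwq)\ra h\big)=\overline{p_{(0)}wq_{(0)}}\ot S^2(p_{(1)})S^2(h_{(2)})S(h_{(1)})q_{(1)}=\eps(h)\gamma(pwq),\]
so $\gamma$ descends to $\bar Z$. Applying it to $p\bar e=\bar e\,\theta(p)$ gives
\[\bar e\,\theta(p_{(0)})\ot S^2(p_{(1)})=\bar e\,\theta(p)_{(0)}\ot\theta(p)_{(1)}.\]
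Thus $\theta$ is $S^2$-colinear and Theorem~\ref{thm:class} applies.
\end{proof}

\subsection{Hopf algebras for which a full antipode always exists}

We need two constructions. The first enlarges a bundle so that a full antipode can only come from an automorphism of the form $\theta_{w,\chi}$. The second supplies a bundle with no nontrivial units.

\begin{lem}\label{lem:rigid}
Let $S$ be bijective and let $C\subseteq R$ be a Hopf-Galois extension such that $C$ has no zero divisors. There is a Hopf-Galois extension $P$ with the following property: if $\CL(P,H)$ has a full antipode, then $\theta_{w,\chi}$ is $S^2$-colinear on $R$ for some unit $w\in R$ and some character $\chi$. If $R$ is a smash product, then so is $P$.
\end{lem}

\begin{proof}
In the left $R$-module $V=R\oplus R$, consider the submodules
\[U_r=\{(p,pr):p\in R\}\quad(r\in R),\qquad U_\infty=0\oplus R.\]
None of them contains another. For $i\in R\sqcup\{\infty\}$, choose nonzero vector spaces $W_i$ whose dimensions are pairwise different cardinals. Put $W=\bigoplus_iW_i$ and $N=\bigoplus_i(V/U_i)\ot W_i$. Form the triangular matrix algebra
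\[D=\begin{pmatrix}R&V&N\\0&k&W\\0&0&k\end{pmatrix},\]
in which the product $V\ot W\to N$ is the natural surjection. Let $P\subseteq D\ot H$ consist of the matrices whose $(1,1)$ entry lies in $\Delta_R(R)\cong R$, with coaction $\id\ot\Delta$.

Its diagonal is the comodule subalgebra $R\times H\times H$. Surjectivity of $\can$ and the existence of a unital comodule map from $H$ pass from the three factors to their product, and from there to $P$. So $P$ is Hopf-Galois by (G2). Likewise, a comodule algebra map $H\to R$ gives one into $P$, which proves the last assertion. The base $B$ is $D$ with the entry $R$ replaced by $C$.

Let $\theta$ be an $S^2$-colinear algebra automorphism of $P$, so that $\theta(B)=B$. Let $e_1,e_2,e_3$ be the diagonal idempotents. The strictly upper triangular part $J$ of $B$ is its largest nilpotent ideal, and $B/J=C\times k\times k$. Hence $\theta$ permutes the classes of the $e_j$. The permutation is trivial, because $e_j(J/J^2)e_l\ne0$ exactly for $(j,l)=(1,2),(2,3)$. Then $c=\sum_je_j\theta(e_j)\in1+J$ is a unit of $B$ with $c\,\theta(e_j)=e_jc$. Conjugation by $c$ is colinear, so we may assume that $\theta(e_j)=e_j$.

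Now $\theta$ restricts to algebra automorphisms $\theta_1$ of $e_1Pe_1=R$ and $\theta_2$ of $e_2Pe_2=H$. It also restricts to linear bijections of $V=e_1Be_2$ and $W=e_2Be_3$. The annihilator in $V$ of a nonzero element of $W$ is the intersection of those $U_i$ for which its component in $W_i$ is nonzero. So the $U_i$ are exactly the maximal such annihilators, and $W_i=\{\xi\in W:U_i\xi=0\}$. It follows that $\theta$ permutes the pairs $(U_i,W_i)$. As the $W_i$ have different dimensions, it preserves every $U_i$.

Preservation of $U_0$, $U_\infty$ and $U_1$ gives $\theta|_V=a\oplus a$ for a linear bijection $a$ of $R$. Preservation of $U_r$ gives $a(pr)=a(p)r$. Hence $a$ is left multiplication by a unit $w\in R$, and $\theta(v\ot h)=wv\ot\theta_2(h)$ on $e_1Pe_2=V\ot H$. Apply $\theta$ to the identity $p\cdot(v\ot1)=p_{(0)}v\ot p_{(1)}$, where $p\in R$. This gives
\[\theta_1(p)_{(0)}wv\ot\theta_1(p)_{(1)}=wp_{(0)}v\ot\theta_2(p_{(1)}).\]
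Applying $\id\ot\eps$, we find that $\theta_1=\theta_{w,\chi}$ with $\chi=\eps\theta_2$. Since $\theta_1$ is $S^2$-colinear, the lemma follows from Theorem~\ref{thm:class}.
\end{proof}

\begin{lem}\label{lem:domain}
If $S$ is bijective, there is a Hopf-Galois extension $R$ for $H$ which has no zero divisors and whose only units are scalars.
\end{lem}

\begin{proof}
Let $X$ and $Y$ be copies of $H\oplus H$, with inclusions $x_1,x_2:H\to X$ and $y_1,y_2:H\to Y$ of the summands. Make the tensor algebra $T=T(X\oplus Y)$ a comodule algebra by
\[x_j(h)\mapsto x_j(h_{(1)})\ot h_{(2)},\qquad y_j(h)\mapsto y_j(h_{(2)})\ot S(h_{(1)}).\]
Put $\rho(h)=\sum_{j=1}^2y_j(h_{(1)})x_j(h_{(2)})$, and let $R$ be the quotient of $T$ by the relations $\rho(h)=\eps(h)1$. The coaction sends $\rho(h)-\eps(h)$ to $(\rho(h_{(2)})-\eps(h_{(2)}))\ot S(h_{(1)})h_{(3)}$, so it descends to $R$. The map $h\mapsto\sum_jy_j(1)x_j(h)$ is unital and colinear, and $\can$ sends $\sum_jy_j(h_{(1)})\ot x_j(h_{(2)})$ to $1\ot h$. Thus $R$, which is nonzero by the next paragraph, is Hopf-Galois by (G2).

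Choose bases of $X$ and $Y$, well-order their union, and order words by length and then lexicographically. The map $\rho:H\to Y\ot X$ is injective, and its image has a basis with distinct leading words. Each leading word is a letter of $Y$ followed by a letter of $X$, so there are no overlap or inclusion ambiguities. By the diamond lemma \cite{Be}, the words containing no leading word form a basis both of $R$ and of the graded algebra $G=T/(\rho(H))$. Moreover, $G$ is the associated graded algebra of $R$ for the length filtration. It suffices to show that nonzero homogeneous elements of $G$ have nonzero product, since degree is then additive on $R$.

Let $m,n\ge1$. Define $\alpha_j:G_{m-1}\ot H\to G_m$ and $\beta_j:H\ot G_{n-1}\to G_n$ by
\[\alpha_j(a\ot h)=ay_j(h),\qquad\beta_j(h\ot b)=x_j(h)b.\]
No leading word ends in $Y$ or begins in $X$. So $\alpha_1,\alpha_2$ are injective with independent images, and the same holds for $\beta_1,\beta_2$. Every element of the kernel of $G_m\ot G_n\to G_{m+n}$ has the form $\sum_j(\alpha_j\ot\beta_j)(\xi)$ with $\xi\in G_{m-1}\ot\Delta(H)\ot G_{n-1}$. Its tensor rank is twice that of $\xi$ in $(G_{m-1}\ot H)\ot(H\ot G_{n-1})$. The kernel therefore contains no tensor of rank one.
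\end{proof}

\begin{thm}\label{thm:univ} Let $H$ be any Hopf algebra.
\begin{itemize}
\item[(1)] $\CL(P,H)$ has a full antipode for every Hopf-Galois extension $P$ if and only if $H$ is cosovereign.
\item[(2)] $\CL(P,H)$ has a full antipode for every cleft extension $P$ if and only if it has one for every smash product $P=B\#H$, if and only if $H$ has a pair in involution.
\end{itemize}
\end{thm}

\begin{proof}
The conditions on $H$ are sufficient by Lemma~\ref{lem:pair} and Theorem~\ref{thm:class}. In (1) we take $w=1$, and in (2) we take for $w$ the image of $g$ under a cleaving map. For necessity, the case $P=H$ shows that $S$ is bijective.

(1) Apply Lemma~\ref{lem:rigid} to the extension $R$ of Lemma~\ref{lem:domain}. The unit $w$ is a scalar, so $(1,\chi)$ is a pair in involution by Lemma~\ref{lem:pair}.

(2) Let $C=T(H\oplus H)$ be the module algebra in which $H$ acts on the generators by left multiplication, and let $R=C\#H$. We claim that the centraliser of $C$ in $R$ is $k$. This centraliser is graded by tensor degree, so let $\xi\in C_n\#H$ commute with the generators $x=(1,0)$ and $y=(0,1)$. If $n\ge1$, then $x\xi=\xi x$ forces the last of the $n$ tensor factors of $\xi$ to lie in $H\oplus0$, while $y\xi=\xi y$ forces it to lie in $0\oplus H$. Hence $\xi=0$. If $\xi=1\#h$, then $x\xi=\xi x$ says that $1\ot h=\Delta(h)$, so $h$ is a scalar. This proves the claim.

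Lemma~\ref{lem:rigid} provides an $S^2$-colinear $\theta_{w,\chi}$ on $R$. For $c\in C$, the element $\theta_{w,\chi}(c)=wcw^{-1}$ is coinvariant, so $(w^{-1}\ot1)\Delta_R(w)$ commutes with $C\ot1$. By the claim it equals $1\ot g$ for some $g\in H$, and Lemma~\ref{lem:pair} applies.
\end{proof}

\begin{exa}
Let $H=U_q(sl_2)$ over $\mathbb C$ with $q^4\ne1$, where $\Delta E=1\ot E+E\ot K$ and $S^2$ is conjugation by $K$. Then $(K,\eps)$ is a pair in involution. Every character has $\chi(E)=0$ and $\chi(K)=\pm1$, so \eqref{pii} with $g=1$ and $h=E$ would give $q^2=\pm1$. Thus every cleft extension has a full antipode, but some non-cleft extension has none.

Halbig \cite{Hal} constructed finite-dimensional Hopf algebras without a pair in involution, and showed that their Drinfeld doubles are not pivotal. The duals of these doubles are therefore coquasitriangular but not cosovereign. By Theorem~\ref{thm:univ}, a full antipode can fail to exist both for smash products and for coquasitriangular $H$. So antimultiplicativity cannot be restored in either of the two settings of \cite{HM}.
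\end{exa}

\section{A finite-dimensional example with no antipode}\label{sec5}

In this section $k$ contains a primitive fourth root of unity $i$. To violate the criterion of Proposition~\ref{prop:count}, we need at least a simple comodule that is not isomorphic to its double dual. This phenomenon is known to occur, see \cite{AAGTV}. Since we also need control of tensor products, we construct a suitable Hopf algebra directly.

\subsection{A Hopf algebra of dimension 32}

Let $A_0$ be the $16$-dimensional pointed Hopf algebra generated by grouplikes $z,u$, with $z$ central, and by $x,y$, where
\begin{gather*}
z^2=u^2=1,\quad ux=-xu,\quad uy=-yu,\quad x^2=y^2=0,\quad xy+yx=1-z,\\
\Delta x=x\ot1+zu\ot x,\qquad\Delta y=y\ot1+u\ot y.
\end{gather*}
It has an algebra automorphism $\phi$ that fixes $z,u$ and has $\phi(x)=ix$, $\phi(y)=izy$. Since $\phi^2$ is conjugation by $u$, we obtain a $32$-dimensional algebra
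\[A=A_0\oplus A_0K,\qquad Ka=\phi(a)K\quad(a\in A_0),\qquad K^2=u.\]
Put $e_\pm=(1\pm z)/2$ and
\[J=1\ot1+yu\ot x,\qquad E=e_+\ot1+e_-\ot u,\qquad\Omega=JE.\]

\begin{lem}
$A$ is a Hopf algebra containing $A_0$, with $\Delta K=\Omega(K\ot K)$ and $\eps(K)=1$.
\end{lem}

\begin{proof}
We have $E^2=1$. Conjugation by $E$ fixes $A_0\ot1$ and sends $1\ot x$, $1\ot y$ to $z\ot x$, $z\ot y$. The coproduct respects the relations of $A$ provided that
\[\Delta(\phi(a))\,\Omega=\Omega\,(\phi\ot\phi)\Delta(a)\quad(a\in A_0),\qquad\Omega\,(\phi\ot\phi)(\Omega)=1.\]
The first identity is clear for $a=z,u$. For $a=x$ and $a=y$ it reduces to the vanishing of
\begin{align*}
(x\ot1+zu\ot x)J-J(x\ot1+u\ot x)&=(z-1+xy+yx)u\ot x,\\
(y\ot z+u\ot zy)J-J(y\ot1+u\ot zy)&=y\ot\big(z-1-z(xy+yx)\big),
\end{align*}
and both are zero. The second identity holds because $E(\phi\ot\phi)(J)E=1\ot1-yu\ot x=J^{-1}$. The counit axioms are immediate.

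Coassociativity amounts to $(\Delta\ot\id)(\Omega)\Omega_{12}=(\id\ot\Delta)(\Omega)\Omega_{23}$. Here $(\Delta\ot\id)(E)=E_{13}E_{23}$ commutes with $J_{12}$, and $(\id\ot\Delta)(E)=E_{12}E_{13}$ commutes with $J_{23}$. So it suffices to prove the identity for $J$. With $f=yu$ we have $\Delta f=f\ot u+1\ot f$ and $xf-fx=(1-z)u$, whence
\[(\Delta\ot\id)(J)J_{12}-(\id\ot\Delta)(J)J_{23}=f\ot(u-zu+fx-xf)\ot x=0.\]

Finally, write $\Omega=\Omega^1\ot\Omega^2$. The element $U=S(\Omega^1)\Omega^2=(1-yx)(e_++e_-u)$ is invertible, since $(1-yx)(1+zyx)=1$. Extend the antipode of $A_0$ linearly by $S(aK)=K^{-1}U^{-1}S(a)$. Then
\[S(a_{(1)}\Omega^1K)\,a_{(2)}\Omega^2K=\eps(a)K^{-1}U^{-1}UK=\eps(a)1.\]
So $S$ is a left inverse of $\id$ in the finite-dimensional convolution algebra $\End_k(A)$, and hence a two-sided inverse.
\end{proof}

Let $H=A^*$. We identify $H$-comodules with left $A$-modules, which is compatible with tensor products and duals. For $a\in\mathbb Z/4$, let $k_a$ be the one-dimensional module with $z=1$, $x=y=0$ and $K=i^a$. Let $V_a$ be the module with basis $v_0,v_1$ on which $z=-1$ and
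\[xv_0=v_1,\quad xv_1=0,\quad yv_0=0,\quad yv_1=2v_0,\quad Kv_j=i^{a+j}v_j.\]

\begin{lem}\label{lem:mod}
The $k_a$ and $V_a$ are the distinct simple $A$-modules, and the $V_a$ are projective. We have $k_a^*\cong k_{-a}$ and $V_a^*\cong V_{a+1}$. In the Grothendieck ring,
\begin{gather*}
[k_b][V_a]=[V_{a+b}],\qquad[V_a][k_b]=[V_{a-b}],\\
[V_a][V_b]=2[k_{a-b}]+[k_{a-b+1}]+[k_{a-b-1}].
\end{gather*}
\end{lem}

\begin{proof}
We have $A=e_+A\times e_-A$. In $e_+A$, the elements $x,y$ generate a nilpotent ideal with quotient $k[K]/(K^4-1)$. The $V_a$ are absolutely simple, and are distinguished by the eigenvalue $i^a$ of $K$ on $\ker y$. Since $\dim e_-A=16$, we get $e_-A\cong M_2(k)^4$. This proves the first statement.

On a tensor product, $K$ acts by $J(K\ot K)$ if $z=1$ on the first factor, and by $J(K\ot K^{-1})$ if $z=-1$ there. If either factor is one-dimensional, $J$ acts trivially. This gives $k_a\ot k_b\cong k_{a+b}$, so $k_a^*\cong k_{-a}$. It also gives the first two products, by reading off the eigenvalue of $K$ on $\ker y$.

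On $V_a\ot V_b$ we have $z=1$, and $K$ is triangular in the basis $v_j\ot v_l$ with diagonal entries $i^{a-b+j-l}$. This gives the third product. The vector $v_0\ot v_0$ is killed by $y$ and has $K$-eigenvalue $i^{a-b}$. Since $x$ and $y$ anticommute when $z=1$, the nonzero vector $x(v_0\ot v_0)$ spans a copy of $k_{a-b+1}$. Hence $V_a\ot V_{a+1}$ has a nonzero invariant, and $V_a^*\cong V_{a+1}$ by \eqref{hom}.
\end{proof}

\subsection{The bundle}

Consider the $38$-dimensional module and its endomorphism algebra
\[Q=A\oplus Q_1,\qquad Q_1=V_0\oplus(V_0\ot V_0),\qquad P=\End_k(Q)\cong M_{38}(k).\]
The action $a\cdot f=a_{(1)}fS(a_{(2)})$ makes $P$ an $A$-module algebra, and so an $H$-comodule algebra. As a module, $P\cong Q\ot Q^*$.

\begin{thm}\label{thm:counter}
$P$ is a Hopf-Galois extension of $B=\End_A(Q)$. The finite-dimensional bialgebroid $\CL(P,H)$ is both a left and an anti-left Hopf algebroid, but it has no left antipode, and hence no full antipode.
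\end{thm}

\begin{proof}
A tensor product with a projective factor is projective, so $Q$ and $P$ are projective $A$-modules. As $A$ is Frobenius, $P$ is an injective comodule.

Next, any functional on $P\ot H$ has the form $f\ot h\mapsto\sum_j\mathrm{tr}(f_jf)h(a_j)$ with $f_j\in P$ and $a_j\in A$. If it vanishes on the image of $\can$, then $\sum_ja_{j(1)}f'S(a_{j(2)})f_j=0$ for all $f'\in P$. Since $P$ is a matrix algebra and $Q$ is faithful, this means that $\sum_ja_{j(1)}\ot S(a_{j(2)})f_j=0$ in $A\ot P$. Applying $a\ot f\mapsto a_{(1)}\ot a_{(2)}f$ gives $\sum_ja_j\ot f_j=0$. Thus $\can$ is surjective, and $P$ is Hopf-Galois by (G2). The maps $\lambda$ and $\mu$ are bijective by Lemma~\ref{lem:F} and Proposition~\ref{prop:mu}.

The dual of the regular module is free, as is any tensor product with a free factor. Since $38^2=44\cdot32+36$, we have $P\cong A^{44}\oplus(Q_1\ot Q_1^*)$. Put $\pi=2[k_0]+[k_1]+[k_3]$. By Lemma~\ref{lem:mod}, $[Q_1]=[V_0]+\pi$ and $[Q_1^*]=[V_1]+\pi$. So the semisimple summand of $Q_1\ot Q_1^*$ on which $z=-1$ has class
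\[[V_0]\pi+\pi[V_1]=3[V_0]+3[V_1]+[V_2]+[V_3].\]
Each $V_a$ occurs twice in $A$, and $F(V_a)\cong\Hom_A(V_{a+1},P)$ by \eqref{hom}. Hence
\[\dim F(V_0)=88+3=91,\qquad\dim F(V_0^{**})=\dim F(V_2)=88+1=89.\]
By Proposition~\ref{prop:count}, there is no left antipode.
\end{proof}

\begin{rem}
Giving up invertibility instead of antimultiplicativity does not help. By Lemma~\ref{lem:half}, a unital antimultiplicative map obeying (A3) and the first equation of (A1) comes from an $S^2$-colinear algebra endomorphism of $P$. For $P=M_{38}(k)$ such an endomorphism is bijective, so no such map exists in this example.
\end{rem}

\end{document}
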